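# Generic sets in definably generated abelian groups via Brouwer's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baro, Eleftheriou and Peterzil proved that every definably generated subgroup of an abelian semialgebraic group contains a definable generic set, provided the ambient o-minimal structure is compatible with $\mathbb R_{\mathrm{an,exp}}$. We give a short proof from Brouwer's fixed point theorem and a counting argument. It uses no structure theory of groups, works in every o-minimal expansion of a real closed field, and gives an explicit generic set. The same proof settles the Eleftheriou–Peterzil conjecture in all such structures.

## 1. Introduction

Let $\mathcal R$ be an o-minimal expansion of a real closed field $R$. "Definable" means definable in $\mathcal R$ with parameters. For a nonempty subset $X$ of an abelian group, write $\langle X\rangle$ for the subgroup it generates, and put
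$$\Sigma_nX=\underbrace{X+\dots+X}_{n},\qquad X(n)=\Sigma_n(X-X),\qquad X(0)=\{0\}.$$
Each $X(n)$ is symmetric, contains $0$, and satisfies $X(n)-X(n)=X(2n)$.

If $X$ is definable, $\langle X\rangle$ is called *definably generated*. A definable set $Z\subseteq\langle X\rangle$ is *generic* in $\langle X\rangle$ if $\langle X\rangle=C+Z$ for some countable $C\subseteq\langle X\rangle$. A symmetric set $Z$ is a *$K$-approximate subgroup* if at most $K$ translates of $Z$ cover $Z+Z$.

### Previous results

Eleftheriou and Peterzil [6] conjectured that every connected, definably generated abelian group in an o-minimal structure contains a definable generic set. They proved this for subgroups of $(R^n,+)$ in [7]. Berarducci, Edmundo and Mamino [4] proved it for expansions of fields under a convexity hypothesis, which they showed to be equivalent to the conclusion. The strongest unconditional result I know of is the following.

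**Theorem** (Baro, Eleftheriou, Peterzil [1, Theorem 4.5]). *Suppose that $\mathcal R$ is $\aleph_1$-saturated, and that $\mathrm{Th}(\mathcal R)\cup\mathrm{Th}(\mathbb R_{\mathrm{an,exp}})$ is consistent and has an o-minimal completion. Let $G$ be an abelian semialgebraic group over $R$. Then every definably generated subgroup of $G$ contains a definable generic set. In particular, every semialgebraically generated subgroup contains a semialgebraic generic set.*

I know of no proof other than the one in [1]. That proof first shows that the property passes to group extensions, using the equivalence between generic sets and lattices from [6, 7]. It then decomposes $G$ by means of the Peterzil–Steinhorn theorem, Barriga's description of semialgebraic groups [3], Chevalley's theorem and the classification of abelian linear groups. Finally, it reduces abelian varieties to the main theorem of [7], through the definability of theta functions in $\mathbb R_{\mathrm{an,exp}}$ [11].

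### What is new

We use none of these ingredients, and we prove a stronger statement.

**Theorem 1.** *Let $\mathcal R$ be any o-minimal expansion of a real closed field. Let $G$ be a definable abelian group of dimension $d$, and let $X\subseteq G$ be nonempty and definable. Then for every $n\ge1$ there is a finite set $C_n\subseteq\langle X\rangle$ such that*
$$\Sigma_n(X\cup-X)\subseteq C_n+X(2d).$$
*Consequently, the definable set $X(2d)$ is generic in $\langle X\rangle$.*

If $G$ and $X$ are semialgebraic, then so is $X(2d)$. Thus Theorem 1 contains both assertions of the theorem of [1].

The idea is that any $d+1$ paths in a $d$-dimensional abelian group satisfy an additive relation (Lemma 2). If many endpoints were far apart from one another, there would be too few such relations for all their $(d+1)$-element subsets (Lemma 3).

Section 2 contains the whole proof. Section 3 gives further consequences of the same argument: uniform bounds, the Eleftheriou–Peterzil conjecture for expansions of fields, and a positive answer to a question in [1] about curves in $\mathbb R^d$.

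### Standard facts used

A *path* is a continuous definable map on $I=[-1,1]\subseteq R$. The proof of Theorem 1 uses only the following facts.

**(F1)** Definable maps do not increase dimension, and $\dim I^k=k$. A continuous definable image of a closed bounded definable set is closed and bounded. A definable set has finitely many definably connected components, and any two points of a component are joined by a path in it. See [5, Chapters 3, 4 and 6].

**(F2)** Every definable group is definably isomorphic to a definable group $G\subseteq R^N$ whose operations are continuous in the topology induced from $R^N$. This is Pillay's group topology [12, Proposition 2.5], combined with the fact that regular definable spaces are affine [5, Chapter 10, (1.8)].

**(F3)** Every continuous definable map $I^k\to I^k$ has a fixed point. This is the definable Brouwer theorem. Wong [13] gives an elementary proof for the simplex, which is semialgebraically homeomorphic to the cube.

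## 2. Proof of Theorem 1

The case $d=0$ is trivial, so let $d\ge1$. By (F2), we may assume that $G\subseteq R^N$ has continuous group operations.

**Lemma 2.** *For $j=0,\dots,d$, let $\gamma_j$ be a path in $G$ from $\gamma_j(-1)=0$ to $\gamma_j(1)=b_j$, with image $P_j$. Then for some $i$,*
$$b_i\in\sum_{j\ne i}(P_j-P_j).$$

*Proof.* Let $Q=I^{d+1}$, and define
$$f:Q\to G,\qquad f(t_0,\dots,t_d)=\gamma_0(t_0)+\dots+\gamma_d(t_d).$$
Let $F_i^+$ and $F_i^-$ be the images under $f$ of the faces $\{t_i=1\}$ and $\{t_i=-1\}$. It suffices to show that $F_i^+\cap F_i^-\neq\emptyset$ for some $i$. Indeed, if $f(s)=f(t)$ with $s_i=1$ and $t_i=-1$, then
$$b_i=\gamma_i(s_i)-\gamma_i(t_i)=\sum_{j\ne i}\bigl(\gamma_j(t_j)-\gamma_j(s_j)\bigr).$$

Suppose instead that $F_i^+\cap F_i^-=\emptyset$ for every $i$. These sets are closed in $R^N$ by (F1). Hence the formulas
$$g_i(t)=\frac{\operatorname{dist}(f(t),F_i^-)-\operatorname{dist}(f(t),F_i^+)}{\operatorname{dist}(f(t),F_i^-)+\operatorname{dist}(f(t),F_i^+)},$$
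with Euclidean distance in $R^N$, define a continuous definable map $g=(g_0,\dots,g_d):Q\to Q$. It satisfies $g_i(t)=t_i$ whenever $t_i=\pm1$.

The map $g$ factors definably through $f(Q)\subseteq G$, so $\dim g(Q)\le d<\dim Q$. Choose $y\in Q\setminus g(Q)$. By (F3), the map
$$h:Q\to Q,\qquad h(t)=\frac{y-g(t)}{\|y-g(t)\|_\infty}$$
has a fixed point $t$. Since $\|t\|_\infty=\|h(t)\|_\infty=1$, we have $t_i=\pm1$ for some $i$. Then $g_i(t)=t_i$, and so
$$1=t_i\,h_i(t)=\frac{t_iy_i-1}{\|y-g(t)\|_\infty}\le0,$$
a contradiction. ∎

**Lemma 3.** *Let $E\subseteq G$ and $n\ge1$. Suppose that for each $b\in E$ there is a path from $0$ to $b$ whose image is covered by $n$ translates of $X$. Then $E\subseteq B+X(2d)$ for some $B\subseteq E$ with*
$$|B|\le d+(d+1)n^{2d}.$$

*Proof.* Fix one such path for each $b\in E$, and let $P_b$ be its image. Call $B\subseteq E$ *separated* if $b-b'\notin X(2d)$ for all distinct $b,b'\in B$. Let $B$ be a finite separated set of size $k>d$.

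For a $d$-element subset $S\subseteq B$, put
$$D_S=\sum_{b\in S}(P_b-P_b).$$
Each $P_b-P_b$ is covered by $n^2$ translates of $X-X$, so $D_S$ is covered by $n^{2d}$ translates of $X(d)$. Since $X(d)-X(d)=X(2d)$, each of these translates contains at most one point of $B$. Hence
$$|B\cap D_S|\le n^{2d}.$$

By Lemma 2, every $(d+1)$-element subset of $B$ has the form $S\cup\{b\}$ with $|S|=d$ and $b\in B\cap D_S$. Therefore
$$\binom{k}{d+1}\le n^{2d}\binom{k}{d},\qquad\text{that is,}\qquad k\le d+(d+1)n^{2d}.$$

So there is a separated set $B$ of maximum size, and it obeys this bound. No further point of $E$ can be added to it, so $E\subseteq B+X(2d)$. ∎

*Proof of Theorem 1.* Let $X_1,\dots,X_r$ be the definably connected components of $X$. Choose $a_i\in X_i$, and put
$$A=\{\pm a_1,\dots,\pm a_r\},\qquad Y=\bigcup_{i=1}^r(X_i-X_i).$$
Both sets lie in $\langle X\rangle$, and $X\cup-X\subseteq A+Y$.

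Let $y=x-x'\in Y$, where $x,x'\in X_i$. Translating a path from $x'$ to $x$ in $X_i$ gives a path from $0$ to $y$ inside $X-x'$. By concatenating translates of $n$ such paths, we can join $0$ to any point of $\Sigma_nY$ within $n$ translates of $X$.

Lemma 3 therefore gives a finite set $B_n\subseteq\Sigma_nY$ with $\Sigma_nY\subseteq B_n+X(2d)$. The set $C_n=\Sigma_nA+B_n$ is a finite subset of $\langle X\rangle$, and
$$\Sigma_n(X\cup-X)\subseteq\Sigma_nA+\Sigma_nY\subseteq C_n+X(2d).$$
Taking the union over $n$ gives $\langle X\rangle=\bigl(\bigcup_nC_n\bigr)+X(2d)$. ∎

**Sources of the ideas.** The topological step in Lemma 2 is a definable version of a classical fact of dimension theory: a map from a $(d+1)$-cube to a $d$-dimensional space identifies two points on opposite faces. This goes back to ideas of Lebesgue, Brouwer, and Eilenberg and Otto; see [9]. Applying a topological coincidence theorem to increments of paths is familiar from the Hobby–Rice theorem [8]. The maximal separated set is used as in Ruzsa's covering lemma. The choice of one base point per component also appears in [1], as does the sum map $f$ in the case of a compact smooth curve.

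## 3. Further consequences

Nothing in this section is needed for Theorem 1. We again omit the trivial case $d=0$.

### 3.1. Uniform bounds

**Corollary 4.** *In Theorem 1, suppose that $X$ has $r$ definably connected components in the group topology. Then $X(2d)$ is a $K$-approximate subgroup, where*
$$K=(2r)^{8d}\bigl(d+(d+1)(8d)^{2d}\bigr).$$

*Proof.* We have $X(2d)+X(2d)\subseteq\Sigma_{8d}(X\cup-X)\subseteq C_{8d}+X(2d)$, and $|C_{8d}|\le|A|^{8d}\,|B_{8d}|\le K$. ∎

The number $2d$ has the right order of magnitude. If $X$ is the union of the coordinate axes in $\mathbb R^d$, then $\langle X\rangle=\mathbb R^d$ and $\dim X(m)\le2m$. So $X(m)$ is not generic when $m<d/2$.

### 3.2. The Eleftheriou–Peterzil conjecture

In this subsection, $\mathcal R$ is a sufficiently saturated o-minimal expansion of a real closed field. A *locally definable group* is a group whose universe is a countable increasing union of definable sets $G_k\subseteq R^m$, on each of which the group operations are definable. Its dimension is $\max_k\dim G_k$.

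Such a group has a group topology in which every definable subset is definably homeomorphic to a subset of some $R^N$ [2, Theorem 4.9 and Remark 2.6]. The group is *connected* exactly when any two points are joined by a path in this topology [4, Section 2].

**Theorem 5.** *Theorem 1 and Corollary 4 hold for every locally definable abelian group $G$ of dimension $d$. In particular, every definably generated abelian group contains a definable generic set.*

*Proof.* Give $G$ its group topology and repeat Section 2. Apart from continuity of the group operations, the embedding in $R^N$ was used only on two definable subsets of $G$. On $f(Q)$ it was used to define $g$, and on $X$ it was used to obtain components and paths. Each of these sets embeds in some $R^N$ by the result just quoted, and $\dim f(Q)\le d$ still holds. ∎

Eleftheriou and Peterzil showed that a connected, definably generated abelian group with a definable generic set is divisible and covers a definable group ([6, Proposition 3.5], [7, Theorem 2.1]). Here *covers* means that it maps onto a definable group by a locally definable homomorphism with zero-dimensional kernel. Combining this with Theorem 5 gives the following.

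**Corollary 6.** *Every connected, definably generated abelian group in $\mathcal R$ is divisible and covers a definable group. Every connected, locally definable abelian group in $\mathcal R$ is divisible.*

The second sentence follows from the first because such a group is a union of connected, definably generated subgroups, as noted in [4, Section 1].

This proves Conjectures 1.1 and 1.2 of [4]. It also proves Conjecture A of [6] for expansions of real closed fields. We make no claim about other o-minimal structures.

### 3.3. Path-connected subsets of $\mathbb R^d$

Question 1.10 of [1] asks whether, for every connected smooth curve $X\subseteq\mathbb R^d$, some $X(m)$ is an approximate subgroup. The compact case is proved there. The answer is yes in general, without smoothness and with uniform constants.

**Theorem 7.** *If $X\subseteq\mathbb R^d$ is nonempty and path-connected in the usual sense, then $X(2d)$ is a $K$-approximate subgroup, where $K=d+(d+1)(4d)^{2d}$.*

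*Proof.* Lemma 2 holds for arbitrary continuous paths in $G=\mathbb R^d$. Indeed, the Borsuk–Ulam theorem [10] says that a continuous map $S^d\to\mathbb R^d$ identifies two antipodal points. Identifying $\partial Q$ radially with $S^d$, we get $s\in\partial Q$ with $f(s)=f(-s)$. The points $s$ and $-s$ lie on opposite faces, which is what the proof of Lemma 2 requires.

Lemma 3 used only Lemma 2 and counting, so it too holds for arbitrary continuous paths. As in the proof of Theorem 1, each point of $X(4d)$ is joined to $0$ by a continuous path within $4d$ translates of $X$. Apply Lemma 3 with $E=X(4d)=X(2d)+X(2d)$ and $n=4d$. ∎

## References

Numbered statements in [1], [2] and [4] refer to the arXiv versions.

1. E. Baro, P. E. Eleftheriou and Y. Peterzil, *Locally definable subgroups of semialgebraic groups*, arXiv:1812.10682.
2. E. Baro and M. Otero, *Locally definable homotopy*, Ann. Pure Appl. Logic 161 (2010); arXiv:0812.2112.
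3. E. Barriga, *Definably compact groups definable in real closed fields*, Israel J. Math. 238 (2020).
4. A. Berarducci, M. Edmundo and M. Mamino, *Discrete subgroups of locally definable groups*, Selecta Math. 19 (2013); arXiv:1202.5649.
5. L. van den Dries, *Tame Topology and O-minimal Structures*, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.
6. P. E. Eleftheriou and Y. Peterzil, *Definable quotients of locally definable groups*, Selecta Math. 18 (2012); arXiv:1103.4770.
7. P. E. Eleftheriou and Y. Peterzil, *Lattices in locally definable subgroups of $\langle R^n,+\rangle$*, Notre Dame J. Form. Log. 54 (2013).
8. C. R. Hobby and J. R. Rice, *A moment problem in $L_1$ approximation*, Proc. Amer. Math. Soc. 16 (1965).
9. W. Hurewicz and H. Wallman, *Dimension Theory*, Princeton University Press, 1941.
10. J. Matoušek, *Using the Borsuk–Ulam Theorem*, Springer, 2003.
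11. Y. Peterzil and S. Starchenko, *Definability of restricted theta functions and families of abelian varieties*, Duke Math. J. 162 (2013).
12. A. Pillay, *On groups and fields definable in o-minimal structures*, J. Pure Appl. Algebra 53 (1988).
13. K.-C. Wong, *A fixed point theorem for o-minimal structures*, Math. Log. Q. 49 (2003).
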